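\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\II}{\mathbf I}
\newcommand{\pp}{\mathfrak p}
\newcommand{\VV}{\mathsf V}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\p}{\partial}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
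\title{\bf Higher Tjurina numbers and the vanishing homology of matrix singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \cite{GM}, Goryunov and Mond studied sections of a hypersurface
$V=\{f=0\}\subset\CC^N$ by maps $F:(\CC^m,0)\to(\CC^N,0)$. Assuming that
$g=f\circ F$ has an isolated singularity, they proved that
\begin{equation}\label{gm}
\tau=\mu(g)-\beta_0+\beta_1 ,
\end{equation}
where $\tau$ is the Tjurina number of $F$ and $\beta_i$ is the length of
$\Tor_i(\OO_{\CC^N}/J_f,\OO_{\CC^m})$. Their chief application was to families
of symmetric, general and skew-symmetric matrices, with $f$ the determinant or
Pfaffian. Here the singular locus of $V$ has codimension $m_0=3,4,6$, and for
$m=m_0-1$ and $m=m_0$ they deduced that $\tau$ equals the rank $\mu_V(F)$ of
the vanishing homology of $F^{-1}(V)$.

With more parameters $g$ no longer has an isolated singularity. Damon and Pike
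\cite{DP} expressed $\mu_V(F)$, for matrices of small size, as a signed sum of
lengths attached to auxiliary free divisors. Goryunov \cite{G} proved
$\mu_V=\tau$ for several classes, including the simple singularities, and
conjectured it in general. For functions on stratified spaces, Zach \cite{Z}
counts vanishing cycles by holomorphic Euler characteristics on Nash
modifications. We know of no earlier formula giving $\mu_V(F)$, for all matrix
families, as the length of one module.

In this paper we give such a formula. We attach to a matrix family a sequence
of Tjurina numbers $\tau_h$, in which $\tau_{m_0}$ is the classical one. Our
main result, Theorem \ref{main}, says that for all three kinds of matrices, of
{\it any size} and in {\it any number $m$ of parameters}, a family with finite
Tjurina number satisfies
\begin{equation}\label{intro}
\mu_V(F)\;=\;\tau_{m+1}(F)\;=\;\tau_m(F)\;=\;
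\dim_\CC\frac{I_m(F)}{J_g\cdot I_{m-2}(F)} .
\end{equation}
The $I_h(F)\subset\OO_{\CC^m}$ are explicit ideals, generated by products of
minors or Pfaffians of $F$. For $m<m_0$ the last expression is Milnor's
formula, and the two equalities of Goryunov and Mond are the cases in which the
index of $\tau$ is $m_0$. The index has to move with $m$: neither end of the
range $m\le h\le m+1$ can be improved (Theorem \ref{sharp}).

Two further results concern an arbitrary function $f$. Theorem \ref{general}
extends (\ref{gm}) to sections with non-isolated singularities, and says
exactly when the Tjurina number equals $\mu_V$. Theorem \ref{any} gives a
formula for $\mu_V(F)$ as a single length for {\it every} hypersurface $V$,
provided $m\ge 2N-1$. An example shows that in this generality some restriction
on $m$ is necessary.

Several ingredients come from elsewhere. For general square matrices our ideals
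are the Hodge ideals of the determinant, computed by Perlman and Raicu
\cite{PR}; L\H orincz and Yang \cite{LY} have formulae of the same kind in all
three cases. Quotients such as the one in (\ref{intro}), formed from the powers
of a single ideal, are familiar from the theory of residual intersections
\cite{HU}. We resolve them by pushing forward a Koszul complex, in the manner
of Kempf, Lascoux and Weyman \cite{W}, and we compute Ext modules by the method
of Raicu and Weyman \cite{RW1,RW2}. The passage from a Cohen--Macaulay module
to the vanishing homology is that of Damon and Mond \cite{DM}.

\medskip
Section \ref{tj} defines the Tjurina modules and gives a criterion for their
length to be $\mu_V$. Section \ref{mat} introduces the ideals $I_h$, and
Section \ref{res} proves the estimate on which (\ref{intro}) rests, that the
quotient by $I_h$ has projective dimension at most $h$. The length formulae are
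proved in Section \ref{top}, and Section \ref{CM} draws two consequences.

\subsection*{Notation}
We write $\OO$ for $\OO_{\CC^m,0}$, where $m\ge1$, and $W$ for a neighbourhood
of the base point in $\CC^N$, where $N\ge2$. The function $f$ is not
identically zero, $J$ is its jacobian ideal, and $\Sigma\subset V$ is its
critical locus. Projective dimension is denoted by $\pd$, and
$x_+=\max(x,0)$.

\section{Tjurina modules of sections of hypersurfaces}\label{tj}

Fix a Whitney stratification of $V$ satisfying Thom's condition $a_f$. We call
$F:(\CC^m,0)\to(W,0)$ {\it admissible} if it is transverse to the strata on a
punctured neighbourhood of $0$. By Sard's theorem a generic homogeneous
quadratic map is admissible, so for each $m$ there are admissible germs with
zero $1$-jet.

Let $F$ be admissible and let $B_\varepsilon$ be a small ball about $0$. For
generic small $v\in\CC^N$, the map $F_v=F+v$ is transverse to the strata
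throughout $B_\varepsilon$. By the theorem of L\^e and Siersma (\cite{Si}; see
also \cite{DM,G}), $X_v=F_v^{-1}(V)\cap B_\varepsilon$ is homotopy equivalent
to a wedge of $(m-1)$-spheres, whose number is
\begin{equation}\label{siersma}
\mu_V(F)=\sum_{x\in B_\varepsilon\setminus X_v}\mu(f\circ F_v,x).
\end{equation}

\begin{definition}
A {\it jacobian pair} $\II=(I,I')$ consists of two ideals of $\OO_{W,0}$, with
zero sets contained in $\Sigma$, such that $JI'\subset I$. The {\it Tjurina
module} $T_\II F$ is the cokernel of the map
$(I'\otimes\OO)^m\to I\otimes\OO$ whose $i$th component is
$$u\otimes1\ \longmapsto\ \sum_j u\,\frac{\p f}{\p y_j}\otimes
\frac{\p F_j}{\p x_i}.$$
The tensor products are taken over $\OO_{W,0}$ by means of $F$. We put
$\tau_\II(F)=\dim_\CC T_\II F$.
\end{definition}

Since $J\simeq\theta_W/\Der(-\log f)$, the pair $(J,\OO_{W,0})$ gives the
module $T^1_{\mathcal K_f}F$ of \cite{GM}, whose length is $\tau$.

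These modules are pulled back from the space of $1$-jets
$W_1=W\times\Hom(\CC^m,\CC^N)$. Let $A=(A_{ji})$ be the coordinates on the
second factor, and put
$$\xi_i=\sum_jA_{ji}\frac{\p f}{\p y_j},\qquad
\TT=\frac{I\,\OO_{W_1}}{(\xi_1,\dots,\xi_m)\,I'\,\OO_{W_1}} .$$
Then $T_\II F=(jF)^*\TT$, where $jF=(F,dF)$. Over $W\setminus\Sigma$ the
equations $\xi_i=0$ define a vector bundle of codimension $m$. Let $Z$ be its
closure in $W_1$. Over $W\setminus\Sigma$ we have $\TT=\OO_Z$.

If $(y,A)\in Z$ and $y\in V$, then the image of $A$ lies in a limit of tangent
hyperplanes to levels of $f$. By condition $a_f$, it is not transverse to the
stratum through $y$. Also, the critical points of $g$ near $0$ lie in
$g^{-1}(0)$. Hence
\begin{equation}\label{isol}
(jF)^{-1}(Z)\subset\{0\}\quad\mbox{for every admissible germ }F.
\end{equation}

Suppose that $\tau_\II(F)<\infty$. Then the support of $\TT$ has codimension at
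least $m$ at $jF(0)$, and the codimension $m$ cycle of $\TT$ is $Z+Z'$, with
$Z'$ effective and lying over $\Sigma$. Let $\nu$ be the intersection number of
$jF$ with $Z'$ at $0$, and let $b_i$ be the length of
$\Tor_i^{\OO_{W_1}}(\TT,\OO)$.

\begin{theorem}\label{general}
If $F$ is admissible and $\tau_\II(F)<\infty$, then
$$\tau_\II(F)=\mu_V(F)+\nu+b_1-b_2+b_3-\cdots\ \ge\ \mu_V(F).$$
Equality holds if and only if the germ of $\TT$ at $jF(0)$ has support $Z$ and
projective dimension at most $m$.
\end{theorem}

\begin{proof}
The graph of $jF$ is defined in $\CC^m\times W_1$ by $\dim W_1$ equations, and
the $b_i$ are the lengths of the Koszul homology modules of these equations on
the pull-back of $\TT$. In particular $b_0=\tau_\II(F)$. We use two results of
Serre (\cite{Se}; \cite[\S4.7]{BH}). First, $\sum(-1)^ib_i$ is the intersection
number of $jF$ with $Z+Z'$, and each component through $jF(0)$ contributes
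positively to it. Second, $b_1-b_2+\cdots\ge0$, with equality exactly when the
Koszul complex is acyclic. This means that the germ of $\TT$ is zero or
Cohen--Macaulay of codimension $m$, or equivalently that $\pd\TT\le m$.

The intersection number with $Z$ is conserved when $F$ is moved to $F_v$. By
transversality $jF_v$ meets $Z$ only at points outside $X_v$, and there the
local intersection number is the Milnor number of $f\circ F_v$. By
(\ref{siersma}) the total is $\mu_V(F)$. This proves the formula and the
inequality. Finally, a Cohen--Macaulay module is unmixed, so when $\pd\TT\le m$
we have $\nu=0$ exactly when the support is $Z$.
\end{proof}

\begin{remark}
Take $\II=(J,\OO_{W,0})$ and suppose that $g$ has an isolated singularity. Then
the $\xi_i$ and their pull-backs $\p g/\p x_i$ are regular sequences. From
$$0\to\TT\to\OO_{W_1}/(\xi)\to\OO_{W_1}/J\OO_{W_1}\to0$$
we get $b_i=\beta_{i+1}$ for $i\ge1$, and
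$\mu_V(F)+\nu=\mu(g)-\sum(-1)^i\beta_i$. So in this case the formula of
\ref{general} reduces to (\ref{gm}).
\end{remark}

\subsection{A criterion on the blow-up}\label{blow}

Let $R$ be $\OO_{W,0}$, or the polynomial ring on $\CC^N$ if $f$ and $\II$ are
algebraic. The sheaf $\TT$ is obtained by flat base change from the
$R[A]$-module
$$T=I[A]/(\xi)I'[A].$$
This module is graded by degree in $A$, and its part of degree $0$ is $I$.

Let $Y\to\Spec R$ be a projective birational morphism, with $Y$ integral, which
is an isomorphism away from $\Sigma$ and for which $\OO_Y(1):=J\OO_Y$ is
invertible. Let $L$ be a torsion-free coherent sheaf on $Y$ such that
$$H^0(Y,L)=I,\qquad H^0(Y,L(-1))=I',$$
compatibly with multiplication by $J$.

The partial derivatives of $f$ generate $\OO_Y(1)$. So the $\xi_i$, viewed as
sections of $\OO_Y(1)$, define a vector subbundle $\ti Z$ of codimension $m$ in
$Y\times\Hom(\CC^m,\CC^N)$. As $\ti Z$ is flat over $Y$, its Koszul resolution
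remains exact when tensored with $L$. Therefore $\RG(\ti Z,L)$ is an iterated
extension of the complexes
\begin{equation}\label{pieces}
{\textstyle\bigwedge^j}\CC^m\otimes\RG(Y,L(-j))[j]\otimes_RR[A],
\qquad 0\le j\le m.
\end{equation}
In particular there is a spectral sequence
\begin{equation}\label{ss}
E_1^{-j,i}={\textstyle\bigwedge^j}\CC^m\otimes H^i(Y,L(-j))\otimes_RR[A]
\ \Longrightarrow\ H^{i-j}(\ti Z,L),\qquad E_2^{0,0}=T.
\end{equation}

\begin{proposition}\label{crit}
Suppose that, for $0\le j\le m$, the complex $\RG(Y,L(-j))[j]$ is
quasi-isomorphic to a complex of finitely generated projective $R$-modules
lying in homological degrees between $\min(j,2)$ and $m$. Then $\TT$ has
support $Z$ and projective dimension at most $m$. Consequently
$\tau_\II(F)=\mu_V(F)$ for every admissible $F$.
\end{proposition}

\begin{proof}
By (\ref{pieces}), $\RG(\ti Z,L)$ is represented by a complex of projective
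modules in homological degrees $0,\dots,m$. A sheaf has no cohomology in
negative degrees, so this complex is a resolution of $H^0(\ti Z,L)$.

The hypothesis also shows that the only terms of total degree at least $-1$ in
(\ref{ss}) are $E_1^{0,0}$ and $E_1^{-1,0}$. Hence $H^0(\ti Z,L)=T$. Since $f$
is not a zero-divisor on this module, the support of $\TT$ has no component
over $V$, and so equals $Z$. Now apply (\ref{isol}) and \ref{general}.
\end{proof}

\section{Matrix families and their ideals of minors}\label{mat}

Let $W$ be the space of symmetric $n\times n$, general $n\times n$, or
skew-symmetric $2n\times2n$ matrices, with $n\ge2$, and put
$$a=1,\ 2,\ 4$$
respectively. Let $R=\CC[W]$, and let $f$ be the determinant or Pfaffian. In
the skew case ranks and coranks are halved, and an {\it $s$-minor} means the
Pfaffian of a principal $2s\times2s$ submatrix.

The variety $\Sigma_k$ of matrices of corank at least $k$ has codimension
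$$c_k=k+a\binom k2,$$
and its ideal $\pp_k$ is generated by the $(n-k+1)$-minors. Thus $J=\pp_2$ and
$m_0=c_2=a+2$. The symbolic power $\pp_k^{(e)}$ consists of the polynomials
vanishing to order at least $e$ along $\Sigma_k$; it is $R$ if $e\le0$. An
$s$-minor vanishes to order $(s-n+k)_+$ along $\Sigma_k$.

A {\it matrix family} is a germ $F:(\CC^m,0)\to W$ with $F(0)\in V$. We
stratify $V$ by rank. The strata are orbits of the special linear group (a
product of two such groups for general matrices), and this group preserves $f$.
So the stratification is as required in Section \ref{tj}, and $F$ is admissible
exactly when its classical Tjurina number $\tau$ is finite.

\begin{definition}
For an integer $h$, put
$$d_i(h)=\Big\lfloor\frac{h-ai}2\Big\rfloor,\qquad
e_k(h)=\sum_{i=1}^{k-1}d_i(h),\qquad
I_h=\bigcap_{k=2}^n\pp_k^{(e_k(h))}.$$
Since $e_k(h)-e_k(h-2)=k-1$ is the order of $J$ along $\Sigma_k$, the pair
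$(I_h,I_{h-2})$ is jacobian. We denote the corresponding objects by $\TT_h$,
$T_hF$ and $\tau_h(F)$. We write $I_h(F)$ and $J(F)$ for the ideals of $\OO$
generated by the pull-backs of $I_h$ and $J$.
\end{definition}

We recall the structure of $R$ as a representation. It is the symmetric algebra
of $S^2U$, $U\otimes U'$ or $\bigwedge^2U$, for vector spaces $U,U'$ of the
appropriate dimension. It is the direct sum, over the partitions
$\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, of the distinct irreducible
representations
$$P_\lambda=P_\lambda(U)=S_{2\lambda}U,\qquad S_\lambda U\otimes S_\lambda U',
\qquad S_{(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)}U .$$
Let $\Delta_s$ be the leading $s$-minor, and call
$(\lambda_{n-k+1},\dots,\lambda_n)$ the {\it $k$-tail} of $\lambda$. The
following facts are proved in \cite{A}, \cite{DEP} and \cite{AD} respectively.
\begin{itemize}
\item[(a)] $P_\lambda$ is spanned by the translates of
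$\Delta_\lambda=\prod_s\Delta_s^{\lambda_s-\lambda_{s+1}}$.
\item[(b)] The ideal generated by $P_\lambda$ is the sum of the $P_{\lambda'}$
with $\lambda'\supset\lambda$.
\item[(c)] $\pp_k^{(e)}$ is the sum of those $P_\lambda$ whose $k$-tail has sum
at least $e$.
\end{itemize}
By (a) and (c), $I_h$ is generated by the products of minors whose sizes
$s_1,s_2,\dots$ satisfy
$$\sum_i(s_i-n+k)_+\ge e_k(h)\qquad\mbox{for }k=2,\dots,n.$$

\begin{example}\label{first}
If $h<m_0$ then all $d_i\le0$, so $I_h=R$. If $h=m_0$ or $m_0+1$, then $e_2=1$
and $e_k\le k-1$, so $I_h=J$. Therefore
$$\tau_{m_0}=\tau_{m_0+1}=\tau .$$
If $h=m_0+2$, then $e_2=2$ and $e_k\le k$, so
$J^2+(f)\subset I_h\subset\pp_2^{(2)}$. When $\lambda_{n-1}+\lambda_n\ge2$, the
product $\Delta_\lambda$ is divisible by $f$ or by $\Delta_{n-1}^2$. Hence
$I_{m_0+2}=J^2+(f)$.
\end{example}

\section{Lengths of free resolutions}\label{res}

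In this section we bound the projective dimension of $R/I_h$ independently of
the size of the matrices. We then realise the ideals $I_h$ and their duals as
the cohomology of a single sequence of line bundles.

\subsection{The pieces of a symbolic power}

Fix $k$, and put $l=n-k$. By (b) and (c),
$$\pp_k^{(e)}/\pp_k^{(e+1)}=\bigoplus_{|z|=e}C_z$$
as $R$-modules, where $z=(z_1\ge\dots\ge z_k\ge0)$ and $C_z$ is the sum of the
$P_\lambda$ with $k$-tail $z$. Modules of this kind, and the calculation of
their Ext modules by Bott's theorem, come from \cite{RW1,RW2}. We give the
argument in the form we need. Put
$$w=(z_1-z_k,\ z_1-z_{k-1},\ \dots,\ z_1-z_2,\ 0).$$

\begin{lemma}\label{bott}
(i) $\pd C_z\le c_k+2|w|$.

(ii) Let $k=2$, $z=(s,0)$ and $n\ge2s+2$, with $s$ even in the skew case. Then
$\Ext_R^{m_0+2s}(C_z,R)\ne0$.
\end{lemma}

\begin{proof}
If $l=0$ then $C_z$ has finite length and $c_k=\dim W$, so both statements are
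clear. Suppose $l>0$. Let $r=k$, or $r=2k$ in the skew case. Let $G$ be the
Grassmannian of $r$-planes in $U$, with tautological sequence
$0\to\cS\to U\to\cQ\to0$. For general matrices, take the product of the
Grassmannians of $U$ and $U'$.

The vector bundle $\ti\Sigma=\Spec_G\bigoplus_\alpha P_\alpha(\cQ)$, where
$\alpha$ runs over partitions with at most $l$ parts, is the usual resolution
of $\Sigma_k$. It contains the orbit $\Sigma_k^\circ$ of matrices of corank
$k$, as the complement of the divisor $D$ defined by the fibrewise determinant
or Pfaffian.

The conormal bundle of $\Sigma_k^\circ$ is $P_{(1)}(\cS)$. So
$\pp_k^{(e)}/\pp_k^{(e+1)}$, which is torsion-free on $\Sigma_k$, restricts on
$\Sigma_k^\circ$ to $\bigoplus_{|z|=e}P_z(\cS)$. If $\lambda$ has $k$-tail $z$,
then $\Delta_\lambda$ restricts to $\Delta_z$ on the standard normal slice.
Hence the homogeneous subbundle defined by $C_z$ contains $P_z(\cS)$, and since
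the sum of the $C_z$ is direct, it equals $P_z(\cS)$. Thus
$$C_z\subset H^0(\Sigma_k^\circ,P_z(\cS))
=\bigoplus_\alpha H^0\big(G,P_\alpha(\cQ)\otimes P_z(\cS)\big),$$
where now $\alpha$ runs over all non-increasing sequences of $l$ integers.

By the Borel--Weil theorem the summand is $P_{(\alpha,z)}$ if
$\alpha_l\ge z_1$, and zero otherwise. So the inclusion is an equality. The
bundles with $\alpha_l\ge z_1$ have no higher cohomology, and together they
form the direct image on $G$ of $P_z(\cS)(-z_1D)$. As
$\det\cQ\simeq\det\cS^*$, this bundle on $\ti\Sigma$ is isomorphic to
$P_w(\cS)^*$. Therefore $C_z\simeq\RG(\ti\Sigma,P_w(\cS)^*)$, and Grothendieck
duality gives
\begin{equation}\label{ext}
\Ext_R^{c_k+i}(C_z,R)\simeq\bigoplus_{\alpha_l\ge0}
H^i\big(G,\ P_\alpha(\cQ)\otimes\omega\otimes P_w(\cS)\big).
\end{equation}
Here $\omega$ is the line bundle on $G$ which pulls back to the canonical
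bundle of $\ti\Sigma$. In the three cases it is
$$(\det\cQ)^{1-r},\qquad(\det\cQ\otimes\det\cQ')^{-r},\qquad(\det\cQ)^{-1-r}.$$

Bott's theorem \cite[4.1.9]{W} describes the cohomology of a bundle
$S_\eta\cQ\otimes S_\kappa\cS$ on a Grassmannian as follows. Form the integers
$$x_i=\eta_i+\dim U-i,\qquad y_j=\kappa_j+r-j .$$
If two of them coincide, all cohomology vanishes. Otherwise it is non-zero in
just one degree, namely the number of pairs $(i,j)$ with $x_i<y_j$.

For the bundles in (\ref{ext}) we have $y_r=0$, and the smallest $x_i$ is
$2\alpha_l+1$, $\alpha_l$ or $\alpha_l-1$ respectively. It is negative only in
the skew case with $\alpha_l=0$; but then the next $x_i$ equals $y_r$, and
there is no cohomology. We may therefore assume that the $x_i$ and $y_j$ are
distinct and non-negative. Of the $\kappa_j+r-j$ non-negative integers below
$y_j$, exactly $r-j$ are taken by the other $y$'s. So at most $\kappa_j$ of the
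$x_i$ lie below $y_j$, and the cohomology has degree at most $|\kappa|$. In the
symmetric and skew cases $|\kappa|=2|w|$, and in the general case each of the
two factors has $|\kappa|=|w|$. This proves (i).

For (ii) we have $w=(s,0)$. Choose the last parts of $\alpha$ as in the table,
and the remaining parts large.
$$\begin{array}{l|l|l|l}
&\mbox{last parts of }\alpha&\mbox{small }x_i&y_j\\ \hline
\mbox{symmetric}&2s\mbox{ parts equal to }0&1,\dots,2s&2s+1,\ 0\\
\mbox{general}&s\mbox{ parts equal to }1&1,\dots,s&s+1,\ 0\\
\mbox{skew}&s/2\mbox{ parts equal to }3&2,\dots,s+1&s+3,\ s+2,\ 1,\ 0
\end{array}$$
In each case the summand in (\ref{ext}) is non-zero for $i=2s$.
\end{proof}

\subsection{The ideals $I_h$}

\begin{proposition}\label{pd}
For $h\ge0$ we have $\pd R/I_h\le h$, and hence $\pd I_h\le(h-1)_+$.
\end{proposition}

\begin{proof}
We omit $h$ from $d_i(h)$ and $e_k(h)$, and note that $e_1=0$. Pass from $R$ to
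$I_h$ by imposing the vanishing conditions along $\Sigma_2,\dots,\Sigma_n$ in
turn, raising the order by one at each step. By (c), each successive quotient
is a direct sum of modules $C_z$, where $z=(z_1,\dots,z_k)$ satisfies
$$z_2+\dots+z_k\ge e_{k-1},\qquad z_1+\dots+z_k<e_k .$$
For such $z$ we have $z_1\le d_{k-1}-1$, and therefore
\begin{align*}
|w|=(k-1)z_1-(z_2+\dots+z_k)&\le(k-1)(d_{k-1}-1)-e_{k-1}\\
&=d_{k-1}-(k-1)-\sum_{t=1}^{k-2}(d_{k-1-t}-d_{k-1}).
\end{align*}
Now $2d_{k-1}\le h-a(k-1)$ and $2(d_{k-1-t}-d_{k-1})\ge at-1$. It follows that
$$2|w|\le h-a(k-1)-2(k-1)-a\binom{k-1}2+(k-2)=h-c_k .$$
By \ref{bott}(i), every piece has projective dimension at most $h$, and so does
$R/I_h$.
\end{proof}

The bound is attained.

\begin{proposition}\label{attained}
Let $q=m_0+2s$ with $s\ge0$, and $s$ even in the skew case. If $n\ge2s+2$, then
$\Ext^q_R(R/I_q,R)\ne0$.
\end{proposition}

\begin{proof}
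Here $d_1=s+1$ and $d_i\le s$ for $i\ge2$. Let $\lambda=(s,\dots,s,0)$, and let
$\lambda'\supset\lambda$. If $\lambda'$ has $2$-tail $(s,0)$, then
$P_{\lambda'}\not\subset I_q$. Otherwise, for each $k\ge2$ its $k$-tail has sum
at least $s+1+(k-2)s\ge e_k$, so $P_{\lambda'}\subset I_q$. By (b), the
submodule of $R/I_q$ generated by $P_\lambda$ is thus $C_{(s,0)}$.

The quotient by this submodule is filtered by the remaining pieces in the proof
of \ref{pd}, so it has projective dimension at most $q$. Hence
$\Ext^q(R/I_q,R)$ maps onto $\Ext^q(C_{(s,0)},R)$, which is non-zero by
\ref{bott}(ii).
\end{proof}

\subsection{Complete matrices and duality}

Let $Y\to W$ be obtained by blowing up $\Sigma_n$, and then the strict
transforms of $\Sigma_{n-1},\dots,\Sigma_2$. This is the classical construction
of complete quadrics, collineations and skew forms \cite{Va,Th}. The variety
$Y$ is smooth. If $E_k$ is the exceptional divisor over $\Sigma_k$, then order
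along $E_k$ is order along $\Sigma_k$, and
$$K_Y=\sum_{k=2}^n(c_k-1)E_k,\qquad
\pp_{j+1}\OO_Y=\OO_Y(H_j),\quad\mbox{where }H_j=-\sum_k(k-j)_+E_k,$$
for $1\le j\le n-1$. (These facts follow by induction on $n$: after the first
blow-up the matrix is locally a coordinate times the direct sum of an
invertible block and a generic matrix of the next smaller size.) In particular
each $\OO_Y(H_j)$ is generated by its sections, and $\OO_Y(1)=\OO_Y(H_1)$. Put
$$L_h=\OO_Y\Big(-\sum_{k=2}^ne_k(h)E_k\Big),
\qquad\mbox{so that}\quad L_h(-j)=L_{h-2j}.$$

\begin{proposition}\label{coh}
For all $h$ we have $H^0(Y,L_h)=I_h$. Moreover
$$\RG(Y,L_h)\simeq\begin{cases}I_h&\mbox{if }h\ge0,\\
\mathbf R\!\Hom_R(I_{-h-1},R)&\mbox{if }h<0.\end{cases}$$
\end{proposition}

\begin{proof}
A section of $L_h$ is a rational function which is regular off $\Sigma_2$,
hence a polynomial, and has order at least $e_k(h)$ along each $\Sigma_k$. This
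gives the first statement.

Since $c_k-1=\sum_{i=1}^{k-1}(1+ai)$, the bundle $L_h\otimes\omega_Y^{-1}$
corresponds to the divisor
$$(d_1+1+a)H_1+\sum_{j=2}^{n-1}(a+d_j-d_{j-1})H_j .$$
For $h\ge0$ all the coefficients are non-negative, because
$d_1\ge-\lceil a/2\rceil$ and $d_{j-1}-d_j\le\lceil a/2\rceil$. The divisor is
therefore nef over $W$. As $Y\to W$ is birational, the relative
Kawamata--Viehweg theorem gives $H^i(Y,L_h)=0$ for $i>0$.

Finally $d_i(h)+d_i(-h-1)=-1-ai$, so $L_h\otimes L_{-h-1}\simeq\omega_Y$. The
case $h<0$ now follows by Grothendieck duality.
\end{proof}

\section{$\tau$, $\mu$ and the vanishing homology in any number of
variables}\label{top}

\begin{theorem}\label{main}
Let $F$ be a family of symmetric, general or skew-symmetric matrices on $m\ge1$
parameters, with finite Tjurina number, and let $g$ be its determinant or
Pfaffian. Then
$$\mu_V(F)=\tau_{m+1}(F)=\tau_m(F)
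=\dim_\CC\frac{I_m(F)}{J_g\cdot I_{m-2}(F)} .$$
\end{theorem}

\begin{proof}
Let $h=m$ or $m+1$. We check the hypothesis of \ref{crit} for $L=L_h$, using
\ref{pd} and \ref{coh}. Let $0\le j\le m$.

If $h-2j\ge0$, then $\RG(Y,L_{h-2j})[j]=I_{h-2j}[j]$. It is represented by a
free complex in homological degrees from $j$ to $\max(j,h-j-1)$. The upper
bound is at most $m$, because $h\le m+1$.

If $h-2j<0$, we dualise a free resolution of $I_{2j-h-1}$, whose length is at
most $(2j-h-2)_+$. After the shift by $j$, this gives a free complex in
homological degrees from $\min(j,h-j+2)$ to $j$. The lower bound is at least
$\min(j,2)$, because $h\ge m$.

So \ref{crit} applies, and $\tau_h(F)=\mu_V(F)$.

It remains to identify $T_mF$. At a point $x\ne0$, the map $F$ is transverse to
the set of matrices of the same rank as $F(x)$. Near $F(x)$ the space $W$ is
the product of this set with a slice, the ideals $I_h$ are pulled back from the
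slice, and the slice component of $F$ is a submersion. Hence
$\Tor_i^R(R/I_h,\OO)$ has finite length for $i>0$.

If $h\le m$, then by \ref{pd} these modules are the homology of a complex of
free $\OO$-modules of length at most $m=\operatorname{depth}\OO$. They
therefore vanish, by the acyclicity lemma \cite[20.11]{E}. In particular
$I_m\otimes\OO\to I_m(F)$ is an isomorphism. By the chain rule, it carries the
relations defining $T_mF$ onto $J_g\,I_{m-2}(F)$.
\end{proof}

By \ref{first}, the first instances of the formula are
$$\mu_V(F)=\begin{cases}
\dim_\CC\ \OO/J_g&\mbox{if }m<m_0,\\
\dim_\CC\ J(F)/J_g&\mbox{if }m=m_0,\ m_0+1,\\
\dim_\CC\ \big(J(F)^2+(g)\big)\big/J_g\,J(F)&\mbox{if }m=m_0+2.
\end{cases}$$
The classical Tjurina number appears in the theorem for
$m_0-1\le m\le m_0+1$. The last of these values accounts for the behaviour of
simple symmetric families in four variables, which was found by computer in
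\cite[\S5]{GM}.

\subsection{The range of the index}

\begin{theorem}\label{sharp}
Let $q$ and $n$ be as in \ref{attained}, and let $F$ be an admissible matrix
family on $m$ parameters with zero $1$-jet. Then

(i) $\tau_q(F)>\mu_V(F)$ if $m\le q-2$;

(ii) $\tau_{q-1}(F)>\mu_V(F)$ if $m\ge q$.
\end{theorem}

\begin{proof}
Suppose that the inequality fails, and let $T$ be the $R[A]$-module of
Subsection \ref{blow} for the index $h$ in question. By \ref{general}, at the
origin it has projective dimension at most $m$ and support $Z$. So it is
Cohen--Macaulay there, and $f$ is not a zero-divisor on it. Since $T$ is graded
by total degree, the same holds globally.

(i) The part of degree $0$ in $A$ of a graded free resolution of $T$ is a free
resolution of $I_q$. So $\pd I_q\le m\le q-2$, contrary to \ref{attained}.

(ii) First let $m=q$, and consider (\ref{ss}) for $L=L_{q-1}$. By \ref{coh} and
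\ref{attained},
$$E_1^{-m,m-1}=\Ext_R^{q-1}(I_q,R)\otimes_RR[A]\ne0 .$$
This term has total degree $-1$, so it cannot survive, and no differential
enters it. For $1\le j<m$ we have $E_1^{-j,j}=0$, since by \ref{pd} and
\ref{coh} the cohomology of $L_{q-1-2j}$ lies in degrees at most
$(2j-q-1)_+<j$. So the $m$th differential embeds $E_1^{-m,m-1}$ in
$E_m^{0,0}$, which is a quotient of $T$. Thus $T\to H^0(\ti Z,L)$ is not
injective. It becomes an isomorphism when $f$ is inverted, so $f$ is a
zero-divisor on $T$, which is a contradiction.

If $m>q$, the module for $q$ parameters is the part of $T$ of degree $0$ in the
last $m-q$ columns of $A$. So $f$ is again a zero-divisor on $T$.
\end{proof}

For general square matrices $\tau_{2p}=\tau_{2p+1}$, and Theorems \ref{main}
and \ref{sharp} together settle every case.

\begin{corollary}
Let $p\ge2$. The equality $\tau_{2p}=\mu_V$ holds for all admissible
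$m$-parameter families of general square matrices, of all sizes, if and only if
$|m-2p|\le1$.\qed
\end{corollary}

In particular no fixed index works for all $m$. This applies also to the
classical $\tau$ proposed in \cite{G}, and is the reason for changing the
module with the dimension.

\subsection{Sections of arbitrary hypersurfaces}

We return to an arbitrary germ $f$, with $R=\OO_{\CC^N,0}$. The part of the
$I_h$ is now played by Saito's microlocal multiplier ideals \cite{Sa4}, also
called higher multiplier ideals \cite{SY}. We recall their definition.

Let $\mathcal B=\bigoplus_{q\ge0}R\,\p_t^q\delta(t-f)$ be the direct image of
$R$ under the graph embedding of $f$, filtered by order in $\p_t$. Its
associated graded module is $R[u]$. This is a module over the ring of symbols
$S=R[\zeta_1,\dots,\zeta_N]$, with $\zeta_j$ acting as $-u\,\p f/\p y_j$. Let
$\VV^\alpha\mathcal B$ be the Kashiwara--Malgrange filtration, indexed so that
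$\p_tt-\alpha$ is nilpotent on $\mathrm{gr}^\alpha_\VV$. Let
$M^\alpha\subset R[u]$ be the graded module of $\VV^\alpha\mathcal B$ for the
order filtration. The ideals $\ti\VV^\gamma\subset R$ are defined by
$$M^\alpha=\bigoplus_{q\ge0}\ti\VV^{q+\alpha}\,u^q,\qquad0<\alpha\le1 .$$
They are trivial off $\Sigma$, and $J\,\ti\VV^{\gamma-1}\subset\ti\VV^\gamma$
because $M^\alpha$ is an $S$-module. So $(\ti\VV^\gamma,\ti\VV^{\gamma-1})$ is
a jacobian pair for every rational $\gamma>1$.

\begin{theorem}\label{any}
Let $f:(\CC^N,0)\to(\CC,0)$ be any non-zero germ, and let $m\ge2N-1$. If
$N<\gamma\le m-N+2$ and $\II=(\ti\VV^\gamma,\ti\VV^{\gamma-1})$, then
$$\tau_\II(F)=\mu_V(F)$$
for every admissible $F:(\CC^m,0)\to(\CC^N,0)$.
\end{theorem}

\begin{proof}
The $S$-module $\Psi=\bigoplus_{0<\alpha\le1}M^\alpha/M^{>\alpha}$ is the
graded module of the Hodge filtration on the nearby cycles of $f$. We use three
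results of Saito.
\begin{itemize}
\item For $\alpha>0$ we have $M^{\alpha+1}=fM^\alpha$ \cite[3.2.1]{Sa1}.
\item $\Psi$ is finitely generated, and Cohen--Macaulay of codimension $N$ over
$S$ \cite[5.1.13]{Sa1}.
\item The nearby cycles are self-dual up to the Tate twist by $N-1$
(\cite{Sa2}, \cite[2.6]{Sa3}). In our grading this gives
$\Ext^N_S(\Psi,S)\simeq\Psi(N-1)$, up to the substitution
$\zeta\mapsto-\zeta$.
\end{itemize}
(The normalisation can be seen from $f=y_1$, for which
$\Psi=S/(y_1,\zeta_2,\dots,\zeta_N)$.)

Thus the minimal graded free resolution of $\Psi$ has length $N$, and its dual
resolves $\Psi(N-1)$. Since $\Psi$ lies in non-negative degrees, every summand
$S(-b)$ in the resolution has $0\le b\le N-1$.

Write $\gamma=p+\alpha$ with $0<\alpha\le1$, so that $N\le p\le m-N+1$, and put
$M=M^\alpha$. By the first result, $M/fM$ has a finite filtration whose
quotients add up to $\Psi$. By Nakayama's lemma in each degree, $M$ is finitely
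generated over $S$. The exact sequences
$$0\to\Tor_i^S(M,\CC)\to\Tor_i^S(M/fM,\CC)\to\Tor_{i-1}^S(M,\CC)\to0$$
now show that $M$ has a graded free resolution of length at most $N-1$, again
with all twists in the range $0\le b\le N-1$.

The module $M$ is torsion-free over the Rees algebra $R[Ju]$. So it defines a
torsion-free sheaf $\mathcal M$ on the blow-up $Y\subset\mathbf P^{N-1}_R$ of
$J$. We compute $\RG(Y,\mathcal M(q))$ from the resolution. If $q\ge0$, none of
the bundles $\OO_{\mathbf P}(q-b)$ has higher cohomology, so
$\RG(Y,\mathcal M(q))=\ti\VV^{q+\alpha}$, and this ideal has projective
dimension at most $N-1$. If $q<0$, these bundles have cohomology only in degree
$N-1$, so $\RG(Y,\mathcal M(q))$ is represented by a free complex in
cohomological degrees $0,\dots,N-1$.

Take $L=\mathcal M(p)$. For $j\le p$, the complex $\RG(Y,L(-j))[j]$ is
represented in homological degrees from $j$ to $j+N-1\le m$. For $p<j\le m$, it
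is represented in degrees from $j-N+1\ge2$ to $j$. So \ref{crit} applies.
\end{proof}

We do not know the least $m$ from which a suitable pair exists for every $f$ on
$\CC^N$. The following example shows that some lower bound is needed, so that
Theorem \ref{main} cannot be extended in full to all hypersurfaces.

\begin{example}
Let $f$ be a form of bidegree $(2,2)$ on $\CC^3\times\CC^3$ which defines a
smooth hypersurface in $\mathbf P^2\times\mathbf P^2$. Then $\Sigma$ is the
union of the two factors, which meet only at $0$. Let $F$ be admissible, with
$m=3$ and zero $1$-jet. We claim that $\tau_\II(F)>\mu_V(F)$ for {\it every}
jacobian pair $\II$.

Otherwise, by \ref{general}, $\TT$ has support $Z$ and projective dimension at
most $3$ at the origin. Then $I$ vanishes on both components of $\Sigma$. For
if it did not vanish on one of them, the preimage of that component in $W_1$
would lie in the support of $\TT$; this preimage has codimension $3$, so it is
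not contained in $Z$. On the other hand, taking the part of degree $0$ in $A$
as in \ref{sharp}(i) gives $\pd I\le3$, so $\operatorname{depth}R/I\ge2$. By
Hartshorne's connectedness theorem \cite[18.12]{E}, $\Sigma\setminus\{0\}$
would then be connected, which is false.
\end{example}

\section{Cohen--Macaulay properties of the Tjurina modules}\label{CM}

Let $\mathcal F:(\CC^m\times B,0)\to W$ be a deformation of an admissible germ
$F$ over a smooth base. Define the relative module $T_{\II/B}\mathcal F$ as the
pull-back of $\TT$ by $(\mathcal F,d_x\mathcal F)$. For matrix families, the
next statement carries the result of \cite[\S5]{GM} on the relative $T^1$ over
to all dimensions.

\begin{corollary}
For the pairs in Theorems \ref{main} and \ref{any}, the module
$T_{\II/B}\mathcal F$ is free over $\OO_{B,0}$, of rank $\mu_V(F)$.
\end{corollary}

\begin{proof}
Its fibre over $0\in B$ is $T_\II F$, which has length $\mu_V(F)$. So it is
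finite over $\OO_{B,0}$, and its support has codimension at least $m$. By
\ref{crit}, $\TT$ is perfect of codimension $m$. Hence a free resolution of
$\TT$ of length $m$ pulls back to a resolution, and the relative module is zero
or Cohen--Macaulay of dimension $\dim B$. It is therefore free over
$\OO_{B,0}$.
\end{proof}

The ideals in Theorem \ref{main} are built from the minors of $F$. In half of
the dimensions, for two of the three kinds of matrices, they can be recovered
from $g$ alone.

\begin{corollary}
For admissible families of general or skew-symmetric matrices on an odd number
$m$ of parameters, the module $T_mF$, and hence $\mu_V(F)$, depends only on the
kind of matrix and on the function $g$.
\end{corollary}

\begin{proof}
Since $a$ is even, $I_m=I_{m-1}$. By \ref{pd} and the vanishing of Tor in the
proof of \ref{main}, the modules $\OO/I_m(F)$ and $\OO/I_{m-2}(F)$ have
projective dimension less than $m$. So they have no non-zero element supported
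at the origin, and the two ideals are determined by their restrictions to a
punctured neighbourhood of $0$.

There, by transversality, $I_h(F)$ consists of the functions which vanish to
order at least $e_k(h)$ along $F^{-1}(\Sigma_k)$ for each $k$. Moreover
$F^{-1}(\Sigma_k)$ is, away from $0$, the set of points at which $g$ has
multiplicity at least $k$. So $g$ determines both ideals, and with them
$T_mF=I_m(F)/J_g\,I_{m-2}(F)$.
\end{proof}

\end{document}
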